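# Newman–Janis Interiors of the Kerr Metric: An Obstruction and an Explicit Regular Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we decide whether the Newman–Janis algorithm (NJA) can generate a physically reasonable source of the Kerr metric. For an arbitrary seed, complexification and boundary surface, we find all NJA metrics that obey the null energy condition. Every one with non-zero spin and mass has a ring singularity. The Boyer–Lindquist type ansatz of Drake and Turolla contains no regular source obeying the strong energy condition. More generally, Carter's constant cannot be continued into any regular circular source obeying the null energy condition. Finally a modified algorithm is presented which escapes these obstructions. For every positive mass and every spin it gives a regular source with rational metric coefficients. This source obeys the dominant and strong energy conditions, and its light rays are integrable.

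## I. Introduction

The search for a body whose exterior field is the Kerr metric [1] is almost as old as the metric itself. Hernandez [2] proposed guessing an interior metric and reading off its stress-energy tensor, and early work is reviewed in [3]. A developed example of this approach is the anisotropic source of Hernández-Pastora and Herrera [4], whose energy inequalities were checked numerically for a table of spins up to $a=0.9M$.

A second approach starts from the complex transformation of Newman and Janis [5], which Herrera and Jiménez [6] applied to a stellar interior. Drake and Turolla [7] applied it to a general static spherical seed and derived the conditions for matching to Kerr. They gave a trial solution with an acceptable non-rotating limit, and expected that physical sources would follow. Viaggiu [8] constructed further members of their class. These have a ring singularity, and he left open whether the free functions could be chosen to satisfy the energy conditions.

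The known obstructions concern special cases. Drake and Szekeres [9] showed that Kerr is the only perfect fluid NJA metric admitting Boyer–Lindquist form. Bambi and Modesto [10] found that the weak energy condition fails in particular rotating regular black holes. Torres and Fayos [11] proved this for regular metrics of the one-function Gürses–Gürsey family [12] whose mass function has a Taylor expansion. The stress tensors of NJA metrics are studied further in [13], and other recent work on the limits of the algorithm can be found in [14]. To our knowledge the general case, with two free functions of two variables, has not been settled.

Two ideas are developed here. The first is that matter focuses the twisting principal rays of the Kerr metric, so that inside a source they must pass through a narrower neck than in vacuum. The NJA does not permit this, and neither does Carter's constant [15]. The second is that one additional function, which narrows the neck, is enough to produce regular sources.

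The paper is arranged as follows. Section II recalls the algorithm. Section III derives two restrictions that the Kerr exterior places on an interior. Section IV applies them to the NJA, and Section V to interiors with Carter's constant. Section VI gives the explicit source, and Section VII is the conclusion.

## II. The Newman–Janis algorithm

We use geometrised units and signature $(-+++)$, and write

$$s=\sin\theta,\qquad c=\cos\theta,\qquad \Sigma=r^2+a^2c^2,\qquad d\Omega^2=d\theta^2+s^2d\Phi^2 .$$

Until Section VI we assume $a\neq0$. The null, strong and dominant energy conditions (NEC, SEC, DEC) have their standard meaning [16]. Each of the last two implies the first, as does the weak energy condition.

Metrics are of class $C^{1,1}$, that is, $C^1$ with locally bounded second derivatives. This includes piecewise smooth metrics joined without a thin shell by the Darmois–Israel conditions [17]. Curvature inequalities are understood to hold almost everywhere.

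The seed metric is

$$ds^2=-F\,dt^2+\frac{H^2}{F}\,dr^2+r^2d\Omega^2. \tag{1}$$

In the notation of [7], $F=e^{2\phi}$ and $H=e^{\lambda+\phi}$. The result of the NJA is [6,7]

$$ds^2=-Fk^2-2Hk\,(dr+as^2d\Phi)+\Sigma\,d\Omega^2,\qquad k=du-as^2d\Phi. \tag{2}$$

Here $F$ and $H$ have become functions of $r>0$ and $\theta$, by a rule of complexification which the algorithm does not fix. To cover all such rules we leave $F$ and $H>0$ arbitrary. We call $r=0,\ c\ne0$ the disc and $r=0,\ c=0$ the ring.

Drake and Turolla go on to the Boyer–Lindquist type form

$$ds^2=-Fk^2-2aHs^2k\,d\Phi+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\Omega^2,\qquad \Delta=\frac{\Sigma F}{H^2}+a^2s^2, \tag{3}$$

where now $k=dt-as^2d\Phi$. The passage from (2) to (3) is a change of coordinates only when its coefficients do not depend on $\theta$ [9,18]. In general (3) is a different ansatz, so we treat it separately.

The two forms agree for the Gürses–Gürsey metrics,

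$$H=1,\qquad F=1-2h(r)/\Sigma,\qquad \Delta=r^2+a^2-2h,$$

which include Kerr as the case $h=Mr$. Their inverse metric is

$$\Sigma\,g^{ab}p_ap_b=\Delta p_r^2+p_\theta^2+\Big(as\,p_t+\frac{p_\Phi}{s}\Big)^2-\frac{[(r^2+a^2)p_t+ap_\Phi]^2}{\Delta}. \tag{4}$$

Their stress tensor is diagonal in an orthonormal frame, with radial pressure $P_r=-\rho$ and two equal tangential pressures $P_\perp$ [11,12]. In terms of $y=rh'-h$,

$$8\pi\rho=\frac{2y}{\Sigma^2},\qquad 8\pi(\rho+P_\perp)=-\frac{\Sigma}{r}\,\partial_r\frac{y}{\Sigma^2}. \tag{5}$$

## III. The continuation of the Kerr geometry into a source

By a *regular source* we mean a $C^{1,1}$ metric on $\mathbb R\times\mathbb R^3$ with the following properties.

- It is invariant under translations in $t$, rotations in $\Phi$ about an axis, and the reflection $(t,\Phi)\to(-t,-\Phi)$.
- The slices $t=$ const are spacelike.
- The complement of a compact part of $\mathbb R^3$ is a region $r>r_1$ of the Kerr metric with $M>0$, and there $t,\Phi$ are the Boyer–Lindquist coordinates.

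Ergoregions are allowed. Interiors that end on a throat, such as those of [19], are outside this definition.

The reflection symmetry gives the circular form $ds^2=q+G_{AB}dx^Adx^B$, with $x^A=(t,\Phi)$. Here $q$ is the metric of the meridian plane $\Pi$, made up of the half-planes $\Phi=0,\pi$ at $t=0$. This plane is complete and totally geodesic, and its Gauss curvature is locally bounded.

The first restriction concerns the lapse $N=(-g^{tt})^{-1/2}$. The slices are maximal by the reflection symmetry. Stationarity then gives the usual lapse equation

$$D^2N=N\,[\,|\mathrm{II}|^2+\mathrm{Ric}(e,e)\,],$$

where $e$ is the unit normal and $\mathrm{II}$ the second fundamental form. Under the SEC the lapse is therefore subharmonic. On a large spheroid in the Kerr region $N<1$, so the maximum principle gives

$$N<1\quad\text{throughout a regular source obeying the SEC.} \tag{6}$$

The second restriction uses only the NEC. Let $l$ be tangent to a congruence of null geodesics, and let a dot denote the derivative along an affine parameter $v$. Define the area radius $Y$ by $\nabla\cdot l=2\dot Y/Y$. The twist obeys $\dot\omega=-(\nabla\cdot l)\,\omega$, so $\omega=L/Y^2$ with $L$ constant on each ray. Raychaudhuri's equation [16] reads

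$$\ddot Y=\frac{L^2}{Y^3}-\Gamma Y,\qquad 2\Gamma=\mathrm{Ric}(l,l)+\sigma_{ab}\sigma^{ab}, \tag{7}$$

where $\sigma_{ab}$ is the shear. The NEC gives $\Gamma\ge0$. It follows from (7) that

$$E=\dot Y^2+\frac{L^2}{Y^2}\qquad\text{satisfies}\qquad \dot E=-2\Gamma Y\dot Y. \tag{8}$$

On a principal ray of the Kerr metric, $Y^2=\Sigma$, $|L|=|ac|$ and $E=1$.

Suppose that $L\ne0$, that $E\to1$ as $v\to\infty$, and that the ray has a neck at $v=0$. By this we mean that $\dot Y>0$ for $v>0$ and $\dot Y\to0$ as $v\to0$. Then $E$ is non-increasing, so $L^2/Y(0)^2=E(0)\ge1$. If equality holds, $E\equiv1$, and this equation can be integrated. We have obtained the *neck inequality*:

$$Y(0)\le|L|,\qquad\text{with equality only if }\ \Gamma=0\ \text{ and }\ Y^2=v^2+L^2\ \text{ for } v>0. \tag{9}$$

## IV. Possible sources generated by the algorithm

Consider a metric (2) which obeys the NEC on $r>0$. We make two assumptions.

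1. $F,H\to1$ as $r\to\infty$ at each $\theta$. This holds if the metric is Kerr outside a boundary $r=R(\theta)$ of any shape.
2. $H$ has a positive limit at each point of the disc. Since $\sqrt{-g}=H\Sigma s$, this says that the volume element does not degenerate there.

The vector $l=H^{-1}\partial_r$ is null, with $l^\flat=-k$ and $dl^\flat=2asc\,d\theta\wedge d\Phi$. It is therefore affinely geodesic, with

$$Y^2=\Sigma,\qquad L=ac,\qquad \dot Y=\frac{r}{H\sqrt\Sigma},\qquad E=\frac{r^2H^{-2}+a^2c^2}{\Sigma}.$$

Each ray with $c\ne0$ has its neck on the disc, and there $Y=|L|$. This is the case of equality in (9). Hence $E\equiv1$ on almost every ray, and by continuity

$$H\equiv1,\qquad \mathrm{Ric}(l,l)=0. \tag{10}$$

Now write $F=1-2h(r,\theta)/\Sigma$ and $\Delta=r^2+a^2-2h$, and put $\xi=(r^2+a^2)\partial_u+a\partial_\Phi$. From (2) we find $k(\xi)=\Sigma$ and $\xi^\flat=-\Delta k-\Sigma\,dr$. It follows that

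$$\Sigma\nabla r=\Delta l-\xi,\qquad\text{and that}\qquad n=\xi-\tfrac12\Delta l\ \text{ is null}.$$

For a Killing vector $X$ one has $R^a{}_bX^b=-\frac12\nabla_b(dX^\flat)^{ba}$. Take $X$ to be a constant combination of $\partial_u$ and $\partial_\Phi$. Then $X_\theta=0$ and $g^{rb}X_b=0$, so

$$\Sigma\,(dX^\flat)^{\theta r}=g^{rb}\partial_\theta X_b=-X_b\,\partial_\theta g^{rb}=-\frac{2h_{,\theta}\,k(X)}{\Sigma}.$$

Therefore

$$\mathrm{Ric}(\nabla r,X)=\frac1{\Sigma s}\,\partial_\theta\Big(\frac{s\,h_{,\theta}\,k(X)}{\Sigma}\Big).$$

On a given surface $r=$ const we may choose $X=\xi$. We also have

$$\Sigma\,\mathrm{Ric}(\nabla r,\xi)=\tfrac14\Delta^2\,\mathrm{Ric}(l,l)-\mathrm{Ric}(n,n).$$

Together with (10) these give

$$\mathrm{Ric}(n,n)=-\frac1s\,\partial_\theta(s\,h_{,\theta}). \tag{11}$$

By the NEC, $s\,h_{,\theta}$ is non-increasing in $\theta$. It vanishes at both poles, so it vanishes identically. Thus $h=h(r)$ and the metric is of Gürses–Gürsey form.

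By (5) the NEC now says that $y/\Sigma^2$ is non-increasing in $r$ at every $\theta$. In particular

$$\mu(r)=\frac{rh'-h}{(r^2+a^2)^2} \tag{12}$$

is non-increasing. If $\mu$ were negative somewhere, integrating $(h/r)'=y/r^2$ would give $h\le-\mathrm{const}\cdot r^4$ at large $r$. This contradicts $F\to1$, so $\mu\ge0$. Conversely, if $\mu$ is non-negative and non-increasing, then so is $y/\Sigma^2=\mu\,(1+a^2s^2/\Sigma)^2$, and the NEC holds.

If $\mu\equiv0$, then $h=Mr$ for all $r>0$. Otherwise $\mu\ge\mu_0>0$ for small $r$, and then

$$8\pi\rho\ge\frac{2\mu_0a^4}{\Sigma^2},\qquad h\le-\mu_0a^4+O(r).$$

The second inequality makes $g_{\Phi\Phi}=r^2+a^2+2a^2h/r^2$ negative on the equator near the ring. We can now state the classification.

**Result 1.** *Under assumptions 1 and 2, an NJA metric (2) obeys the NEC if and only if it is a Gürses–Gürsey metric for which (12) is non-negative and non-increasing. Either it is the vacuum Kerr metric on the whole of $r>0$, or its density diverges at the ring at least as fast as $\Sigma^{-2}$ and it has closed timelike curves in $r>0$. Unless the metric is flat, a curvature invariant is unbounded at the ring.*

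No absence of horizons was assumed, so this applies to NJA models of regular black holes as well as to stars.

We turn to the ansatz (3). Suppose that a regular source has this form for small positive $r$ and small $|c|$. Suppose also that $F$, $H$, $1/H$ and the first two derivatives of $F$ and $H$ are bounded there. Since $\Pi$ is complete, the ring is a point of $\Pi$. Let $F_0,H_0$ be the limits of $F,H$ at this point, and let $e_0=F_0/H_0^2$.

Put $x=ac$ and $\nu=\sqrt\Delta/(|a|s)$, so that $q=\Sigma\,[dr^2/\Delta+dx^2/(a^2-x^2)]$. The Gauss curvature of this orthogonal metric is

$$K_q=-\frac{|a|s\sqrt\Delta}{\Sigma}\left[\partial_r\Big(\frac{\nu r}{\Sigma}\Big)+\partial_x\Big(\frac{x}{\nu\Sigma}-\frac{\Delta_{,x}}{2\nu\Delta}\Big)\right].$$

Near the ring,

$$\Delta=a^2+e_0r^2+(e_0-1)x^2+O(\Sigma^{3/2}),\qquad \nu=1+\frac{e_0\Sigma}{2a^2}+O(\Sigma^{3/2}).$$

The remainders lose a factor $\Sigma^{1/2}$ with each of the first two derivatives. Using $\partial_r(r/\Sigma)+\partial_x(x/\Sigma)=0$ we obtain

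$$K_q=\frac{e_0-1}{\Sigma}+O(\Sigma^{-1/2}).$$

Boundedness of the curvature requires $e_0=1$.

Next consider the squared norm of the Killing vector $\partial_\Phi+a\partial_t$. It is

$$\psi=\Sigma s^2-2Hs^2x^2-Fx^4/a^2,$$

and hence

$$|\nabla\psi|^2=4a^2\,\frac{r^2+(1-2H_0)^2x^2}{r^2+x^2}+O(\Sigma^{1/2}).$$

Because $\psi$ is $C^1$, the limit at the ring cannot depend on the direction of approach. As $H_0>0$ this forces $H_0=1$, and then $F_0=1$. So $g_{tt}=-1$ and $g_{t\Phi}=0$ on the ring. The lapse there is $N=1$, which is incompatible with (6).

**Result 2.** *No regular source obeying the SEC has the form (3) near the ring with $F$, $H$, $1/H$ and the first two derivatives of $F$ and $H$ bounded.*

## V. Possible sources with Carter's constant

Many variants of the algorithm are designed to keep the geodesic equations separable. We now show that this aim cannot be met by a regular source obeying the NEC, whatever ansatz is used.

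Suppose that such a source has a Killing tensor of class $C^{1,1}$, invariant under $\partial_t$ and $\partial_\Phi$. Suppose that in the Kerr region it gives Carter's constant,

$$\mathcal K=p_\theta^2+\Big(as\,p_t+\frac{p_\Phi}{s}\Big)^2-a^2c^2\,g^{ab}p_ap_b. \tag{13}$$

After averaging over the reflection we may write $\mathcal K=K^{ij}p_ip_j+K^{AB}p_Ap_B$, where $i,j$ refer to $\Pi$. The Killing equation says that $K^{ij}$ is a Killing tensor of $q$, and that

$$\partial_jK^{AB}=K_j{}^i\,\partial_iG^{AB}. \tag{14}$$

We first show that the variables separate globally, using the method of Birkhoff and Kolokol'tsov [20]. In the Kerr region, $\zeta=\eta+i\theta$ with $d\eta=dr/\sqrt\Delta$ is a conformal coordinate on $\Pi$. Here $\theta$ runs through a full circle. The end of $\Pi$ is thus a punctured disc, and $\Pi$ is conformally the complex plane. Choose a global coordinate $w$ in which reflection in the axis is complex conjugation.

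The trace-free part of a Killing tensor on a surface is the real part of $Z(w)\,\partial_w^2$ with $Z$ holomorphic [20]. By (13) it is a constant multiple of $\partial_\zeta^2$ in the Kerr region. We can therefore normalise $Z$ so that $Z=(dw/d\zeta)^2\sim w^2$ at infinity. It follows that $Z$ is a quadratic polynomial, which has real coefficients by axisymmetry. After a translation, $Z=w^2+\beta$ with $\beta$ real.

Consequently $\zeta$ extends inwards. After a shift of $\eta$ it has one of three forms:

- $w=e^\zeta$, if $\beta=0$;
- $w=\sqrt{-\beta}\cosh\zeta$ with $\eta\ge0$, if $\beta<0$;
- $w=\sqrt\beta\sinh\zeta$ with $\eta\ge0$, if $\beta>0$.

In these coordinates the rest of the Killing equation for $K^{ij}$ gives the Liouville form

$$q=\Lambda\,(d\eta^2+d\theta^2),\qquad K^{ij}p_ip_j=\frac{f\,p_\theta^2-\gamma\,p_\eta^2}{\Lambda},\qquad\Lambda=f(\eta)+\gamma(\theta).$$

Every line $\theta=$ const reaches the Kerr region, so $\gamma=a^2c^2$ throughout.

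The eigenvalues $f$ and $-\gamma$ of $K^i{}_j$ must coincide at the zeros of $Z$. If $\beta=0$, this requires $f+a^2c^2\to0$ as $\eta\to-\infty$ for every $\theta$, which is impossible. If $\beta<0$, the zeros lie on the axis, so $f(0)=-a^2$. This too is impossible, since $\Lambda>0$ on the equator gives $f>0$ for $\eta>0$. Hence $\beta>0$. The zeros lie at $\eta=0,\ c=0$, and

$$f(0)=0,\qquad f>0\ \text{ for }\ \eta>0.$$

By (14), $K^{AB}+\gamma G^{AB}$ is independent of $\eta$, so it keeps its Kerr value. Likewise $Q^{AB}=fG^{AB}-K^{AB}$ is independent of $\theta$. We arrive at the separable form [21]

$$\Lambda\,g^{ab}p_ap_b=p_\eta^2+p_\theta^2+\Big(as\,p_t+\frac{p_\Phi}{s}\Big)^2+Q^{AB}(\eta)\,p_Ap_B. \tag{15}$$

At the zeros of $Z$ the matrix $G^{AB}$ is finite and $\Lambda=0$. Therefore

$$Q^{AB}(0)\,p_Ap_B=-(ap_t+p_\Phi)^2. \tag{16}$$

Away from these zeros $f$ and $Q^{AB}$ are $C^{1,1}$ scalars on $\Pi$. The labels $(\eta,\theta)$ and $(-\eta,\pi-\theta)$ denote the same point, so the even extensions of $f$ and $Q^{AB}$ are $C^1$. Hence

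$$f'(0)=0,\qquad Q^{AB\,\prime}(0)=0. \tag{17}$$

We now follow the principal rays inwards. By (15) the curves with

$$\theta=\text{const},\qquad p_t=-1,\qquad p_\Phi=as^2,\qquad p_\eta=\sqrt U,\qquad U=-Q^{AB}p_Ap_B$$

are null geodesics, and $\dot\eta=\sqrt U/\Lambda$. On the axis $U=-\Lambda g^{tt}>0$. So for small $\theta$ we have $U>0$ for all $\eta\ge0$, and the rays reach $\eta=0$.

Let $W^2=-\det G_{AB}$. Taking the determinant of the $t,\Phi$ block of (15) gives $\Lambda^2/W^2=U/s^2-\det Q$. Since $\sqrt{-g}=\Lambda W$, the area radius is given by

$$Y^2=\frac{W\sqrt U}{s}=\Lambda\,\Big(1-\frac{s^2\det Q}{U}\Big)^{-1/2}. \tag{18}$$

In the Kerr region $Y^2=\Sigma$, so $|L|=|ac|$ and $E=1$ there. Equations (16)–(18) give $Y=|L|$ and $\dot Y=0$ at $\eta=0$.

By (7) and (18), $\Gamma$ is a smooth expression in $s^2$, $f$, $Q^{AB}$ and the first two $\eta$-derivatives of $f$ and $Q^{AB}$. All of these are bounded on bounded intervals of $\eta$. Hence $\Gamma$ tends to its axial value as $\theta\to0$, uniformly on such intervals. In particular $\Gamma\ge0$ on the axis.

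On the axis $Y^2=f+a^2$, which exceeds $L^2$ for $\eta>0$. Applying (9) at the outermost zero of $\dot Y$ shows that this zero is at $\eta=0$, and that $\Gamma=0$ along the whole axis. For small $\theta$, equation (7) then gives $\ddot Y>0$, because $\Gamma$ is uniformly small in the interior and zero outside. These rays therefore also have their neck at $\eta=0$, with equality in (9). So they are shear-free, and $Y^2=v^2+a^2c^2$.

Along one such ray, the Killing vector $X=as^2\partial_t+\partial_\Phi$ is a connecting vector orthogonal to $l$. Its squared norm is $W^2U/\Lambda=s^2Y^4/\Lambda$. In the absence of shear this is a constant multiple of $Y^2$. Thus $Y^2/\Lambda$ is constant, and it equals its exterior value $1$.

It follows that $v=\sqrt f$ on all these rays. Call this function $r$, and set $\Delta=(dr/d\eta)^2$. The relation $\dot\eta=\sqrt U/\Lambda$ becomes

$$U=\frac{(r^2+a^2-a^2s^2)^2}{\Delta(r)}\qquad\text{for small }\theta.$$

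But $U$ is a quadratic polynomial in $s^2$ whose coefficients determine the three components of $Q^{AB}$. Hence (15) coincides with (4), for all $r>0$ and all $\theta$.

The source is therefore a Gürses–Gürsey metric which obeys the NEC and is not flat. By Result 1 its curvature is unbounded at the ring. This is impossible for a $C^{1,1}$ metric.

**Result 3.** *No regular source of a Kerr metric with $a\ne0$ both obeys the NEC and has a stationary axisymmetric $C^{1,1}$ Killing tensor continuing Carter's constant.*

This is reminiscent of Kuzmin's theorem [22], which ties the density of a separable Newtonian potential to its values on the axis.

## VI. An explicit solution

The neck inequality shows what must be changed. The rays have to reach a radius smaller than $|ac|$, so $\Sigma$ cannot be kept. We introduce a positive function $V(r)$ and set

$$S=r^2+a^2Vc^2,\qquad D=r^2F+a^2V^2,\qquad k=dt-as^2d\Phi.$$

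To the seed (1), with $F$ and $H$ left as functions of $r$ alone, we assign the metric

$$ds^2=-\frac{r^2F+a^2V^2c^2}{S}\,k^2-2aVs^2k\,d\Phi+\frac{SH^2}{D}\,dr^2+S\,d\Omega^2. \tag{19}$$

It reduces to the seed when $a=0$. Metrics conformal to a separable one were proposed as rotating cores by Azreg-Aïnou [18], and (19) is of that kind. A radially varying spin parameter was suggested by Bambi and Modesto [10]. What is needed in addition is a choice that is regular, matches Kerr and obeys the energy conditions.

The $t,\Phi$ block of (19) equals $-(D/S)k^2+(s^2/S)(S\,d\Phi-aVk)^2$. The inverse metric is therefore

$$S\,g^{ab}p_ap_b=\frac{D}{H^2}p_r^2+p_\theta^2+\Big(as\,p_t+\frac{p_\Phi}{s}\Big)^2-\frac{[(r^2+a^2V)p_t+aVp_\Phi]^2}{D}. \tag{20}$$

The null Hamilton–Jacobi equation separates, and

$$\mathcal K=p_\theta^2+\Big(as\,p_t+\frac{p_\Phi}{s}\Big)^2-a^2Vc^2\,g^{ab}p_ap_b \tag{21}$$

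is conserved along light rays.

The change of coordinates

$$du=dt-\frac{(r^2+a^2V)H}{D}\,dr,\qquad d\Phi'=d\Phi-\frac{aVH}{D}\,dr$$

brings (19) to the form

$$ds^2=-\frac{r^2F+a^2V^2c^2}{S}\,k'^2-2k'\,(H\,dr+aVs^2d\Phi')+S\,d\Omega'^2,$$

with $k'=du-as^2d\Phi'$. Thus $\partial_r$ generates a shear-free null geodesic congruence, as it does in (2). The $t,\Phi$ reflection gives a second one.

For the seed we take a hollow sphere supported by tangential pressure, of the type introduced by Einstein [23]. Choose $R\ge3M$ and put

$$\kappa=\frac{8M}{3R}\le\frac89,\qquad z=\frac rR-\frac12,\qquad F=\frac{j(r)}{r},\qquad H^2=j'(r).$$

The functions $j$ and $V$ are as follows.

| Region | $j$ | $V$ |
|---|---|---|
| $r\le R/2$ | $(1-\kappa)r$ | $1-\kappa$ |
| $R/2\le r\le R$ | $(1-\kappa)r+\kappa Rz^2$ | $1-\kappa+\kappa(12z^2-16z^3)$ |
| $r\ge R$ | $r-2M$ | $1$ |

Both are positive for $r>0$ and of class $C^{1,1}$, and $j'\geq1-\kappa>0$.

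For $r\ge R$ the metric (19) is Kerr. For $r\le R/2$, with $b^2=(1-\kappa)a^2$, it is

$$ds^2=-(1-\kappa)dt^2+(r^2+b^2c^2)\Big(\frac{dr^2}{r^2+b^2}+d\theta^2\Big)+(r^2+b^2)s^2d\Phi^2.$$

This is flat space in oblate spheroidal coordinates, and the disc and ring are filled in as ordinary points. The tensor (21) is there the smooth flat-space Carter tensor. The neck has radius $\sqrt{1-\kappa}\,|ac|$, in agreement with (9).

The metric is smooth on the axis, since $d\Omega^2$ and $s^2d\Phi$ are smooth on the sphere. In the coordinate $\tilde r=\int H\,dr$, the functions $r$, $j$ and $V$ are $C^{1,1}$, and $H$ no longer appears in (19). The metric is therefore $C^{1,1}$, and the Darmois–Israel conditions hold on both spheroids $r=R/2$ and $r=R$. There is no ergoregion, because $g_{tt}=-(r^2F+a^2V^2c^2)/S<0$.

It remains to examine the matter, which occupies $R/2\le r\le R$. By scaling we may set $R=1$. For $a=0$, Einstein's equations give

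$$8\pi\rho=\frac{j\,j''}{r^2j'^2}=\frac{2\kappa j}{r^2j'^2},\qquad P_r=0,\qquad \frac{P_\perp}{\rho}=\frac{rj'-j}{4j}. \tag{22}$$

For $0\le\kappa\le8/9$ we have

$$rj'-j=\kappa(z^2+z)\ge0,$$

$$5j-rj'=4(1-\kappa)r+\kappa(3z^2-z)\ge2(1-\kappa)-\frac{\kappa}{12}\ge\frac4{27}.$$

Hence $\rho/\kappa>0$ and $0\le P_\perp/\rho<1$ on the closed shell, including in the limit $\kappa=0$.

On the closed shell the metric (19) is smooth jointly in position, $\kappa$ and $a$. At $\kappa=0$ it is flat for every $a$. It follows that $\hat T_{ab}=T_{ab}/\kappa$ extends smoothly to $\kappa=0$. At $a=0$ the inequalities just proved give

$$\hat T_{ab}u^au'^b>0,\qquad \big(\hat T_{ab}-\tfrac12\hat T\,g_{ab}\big)u^au^b>0 \tag{23}$$

for all non-zero future causal vectors $u,u'$.

The closed shell, the interval $0\le\kappa\le8/9$, and the pairs of normalised causal vectors form a compact set. The strict inequalities (23) therefore persist for $|a|\le\delta$, with some $\delta>0$ independent of $\kappa$. By decreasing $\delta$ we also keep the slices $t=$ const spacelike in the shell. They are already spacelike in the other two regions, which are vacuum.

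**Result 4.** *There is a universal constant $\delta>0$ such that, for $M>0$, $R\ge3M$ and $|a|\le\delta R$, the metric (19) with the tabulated functions is a regular source of the Kerr metric with boundary $r=R$. It obeys the DEC and the SEC and has no ergoregion. Its coefficients are piecewise rational in $r$ and $\cos\theta$. The two principal null congruences of Kerr continue to the disc without shear, and Carter's constant continues as a conformal Killing tensor. Every Kerr metric of positive mass, whatever the value of $a/M$, is obtained by taking $R=\max(3M,|a|/\delta)$.*

## VII. Conclusion

We began in Section III with two restrictions that the Kerr exterior places on any interior. Section IV used them to answer the question raised by Drake and Turolla. No seed, complexification or boundary surface makes the NJA metric a regular source obeying the null energy condition. Their Boyer–Lindquist type ansatz, with coefficients regular at the ring, is excluded by the strong energy condition.

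In Section V we found that the obstruction does not depend on the algorithm. Carter's constant itself cannot survive inside a regular circular source obeying the null energy condition. Section VI showed that this statement is sharp, in the sense that it fails once the Killing tensor is weakened to a conformal one. The metric (19) keeps Carter's constant for light and satisfies all the standard energy conditions.

These results have limits. The explicit source is hollow and anisotropic, and it is not derived from an equation of state. The constant $\delta$ comes from a compactness argument and has not been evaluated. We have also not decided whether the $\theta$-dependent ansatz (3) contains regular sources that obey the null energy condition but violate the strong one.
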